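\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\h{\mathcal{H}}

\begin{document}

\title[A short proof of the hypergraph Heilmann--Lieb theorem]
{A short proof of the hypergraph Heilmann--Lieb theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan, Wang and Fan extended the Heilmann--Lieb theorem to connected $k$-uniform
hypergraphs of maximum degree $\Delta\ge 2$: the matching polynomial has cyclic
index $k$, and the largest modulus $\lambda$ of its zeros is itself a simple zero, with
$$\Delta^{\frac1k}\le\lambda<\frac{k}{k-1}\big((k-1)(\Delta-1)\big)^{\frac1k}.$$
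We give a short, self-contained proof. We read the vertex-deletion recurrence as a
linear equation with nonnegative coefficients, indexed by the set of deleted
vertices, and evaluate it at three extremal sets. No walk-trees, tensors, power
series or induction on the hypergraph are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a graph $G$ on $n$ vertices, let $p(G,r)$ count the sets of $r$ pairwise
disjoint edges. The zeros of the \emph{matching polynomial}
$\mu(G,x)=\sum_{r\ge0}(-1)^rp(G,r)x^{n-2r}$ are located by the following classical
result.

\begin{theorem}[Heilmann--Lieb~\cite{HL}]\label{thm:HL}
If $G$ has maximum degree $\Delta\ge2$, then all zeros of $\mu(G,x)$ are real, they
are symmetric about the origin, and their absolute values are less than
$2\sqrt{\Delta-1}$.
\end{theorem}

Godsil~\cite{Godsil} explained the constant by comparing $G$ with its tree of paths,
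and Marcus, Spielman and Srivastava~\cite{MSS} used the bound to prove the existence
of bipartite Ramanujan graphs of every degree.

Fix $k\ge2$. A \emph{$k$-graph} $\h$ is a finite set $V(\h)$ of vertices with a family
$E(\h)$ of $k$-element subsets, its edges. A \emph{matching} is a set of pairwise
disjoint edges, and $p(\h,r)$ counts those of size $r$. Following Su, Kang, Li and
Shan~\cite{SKLS}, put
$$\mu(\h,x)=\sum_{r\ge0}(-1)^rp(\h,r)\,x^{|V(\h)|-kr},$$
and let $\lambda(\h)$ be the largest modulus of a zero of this polynomial. Call a real
polynomial \emph{$\ell$-symmetric} if it has the form $x^tg(x^\ell)$ with $t$ a
nonnegative integer and $g$ a polynomial. Its \emph{cyclic index} is the largest such
$\ell$. Our subject is the following theorem.

\begin{theorem}[Wan--Wang--Fan~\cite{WWF}]\label{thm:main}
If $\h$ is a connected $k$-graph with maximum degree $\Delta\ge2$, then $\mu(\h,x)$
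has cyclic index $k$, the number $\lambda(\h)$ is a simple zero of $\mu(\h,x)$, and
\begin{equation}\label{eq:main}
\Delta^{\frac1k}\le\lambda(\h)<\frac{k}{k-1}\big((k-1)(\Delta-1)\big)^{\frac1k}.
\end{equation}
\end{theorem}

The proof in~\cite{WWF} shows that $\mu(\h,x)$ divides the matching polynomial of
Lee's $k$-walk-tree~\cite{Lee}, and then appeals to the spectral theory of adjacency
tensors. The upper bound takes two further inductions, based on ratios of matching
polynomials. The theorem has since been applied to extremal problems for
$\lambda(\h)$ in~\cite{WW1,WW2}.

Tensors can be avoided by known results. Up to a change of variable, $\mu(\h,x)$ is the
independence polynomial of the line graph of $\h$, and for a connected graph the zero of
least modulus of that polynomial is real and simple; see~\cite{GS,KMM,Cs}. This moves
the difficulty into another theorem, whose proofs use either trace monoids and the
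Perron--Frobenius theorem, or inductively proved positivity of power series and
Pringsheim's theorem. The bounds in~\eqref{eq:main} must then still be proved.

Here we derive Theorem~\ref{thm:main} directly from the vertex-deletion recurrence.
Written as in~\eqref{eq:rec} below, it says that $x\,\mu(\h-W,x)$ is a \emph{sum} of
polynomials of the same kind. At a zero of $\mu(\h,x)$ it is therefore an eigenvalue
equation with nonnegative coefficients, and we choose $W$ extremally three times. The
first choice shows that the equation has a positive solution, which gives a simple zero
and the lower bound. The second shows that no zero has larger modulus. The third gives
the strict upper bound. Each step takes a few lines, and no outside result is used.

The ingredients have a history. The linear form of the recurrence is an instance of the
Kirkwood--Salsburg equations of Gruber and Kunz~\cite{GK}, who also used weights
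exponential in $|W|$; see~\cite[Section~4]{BFP}. Their criterion gives an upper bound as
in~\eqref{eq:main} with $\Delta$ in place of $\Delta-1$. For the relation between zeros
and eigenvalues of such equations, see~\cite{Pastur,Alves}. Treating all induced
subgraphs together, at the first point where one of their polynomials vanishes, is an
idea from Shearer~\cite{Shearer} and Scott and Sokal~\cite{SS}. The second extremal
choice is the usual proof that a positive eigenvector of a nonnegative matrix belongs to
its spectral radius. Saving one edge at a vertex with a deleted neighbour goes back
to~\cite{HL}, while the constant $a$ in Theorem~\ref{thm:upper} and the use of the
derivative to prove simplicity are as in~\cite{WWF}. Our contribution is to combine
these into a direct proof, in which the zero-propagation argument of
Lemma~\ref{lem:positive} replaces the spectral theory and one maximization over linked
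sets replaces the inductions.

Section~\ref{sec:prelim} fixes notation and records the recurrence.
Section~\ref{sec:positive} finds its positive solution, and Section~\ref{sec:zeros}
proves Theorem~\ref{thm:main}. Section~\ref{sec:remarks} recovers two supplementary
results of~\cite{WWF}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

From now on $\h$ is a connected $k$-graph with vertex set $V$, edge set $E$ and maximum
degree $\Delta\ge2$, and $n=|V|$. Two vertices are \emph{adjacent} if some edge of $\h$
contains both. Connectedness means that for every nonempty proper subset $W$ of $V$,
some edge meets both $W$ and $V\setminus W$.

For $W\subseteq V$, let $\h-W$ have vertex set $V\setminus W$ and as edges the members
of $E$ disjoint from $W$. We write
$$\mu_W(x)=\mu(\h-W,x),\qquad E(W,u)=\big\{e\in E: e\cap W=\{u\}\big\}\quad(u\in W),$$
and drop the braces around single vertices. Every $\mu_W$ is monic, with
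$\mu_\emptyset(x)=\mu(\h,x)$ and $\mu_V(x)=1$.

\subsection{Two identities}

Both identities below are standard~\cite{HL,SKLS}; we include the proofs.

\begin{lemma}\label{lem:identities}
Whenever $u\in W\subseteq V$,
\begin{equation}\label{eq:rec}
x\,\mu_W(x)=\mu_{W\setminus u}(x)+\sum_{e\in E(W,u)}\mu_{W\cup e}(x).
\end{equation}
Moreover, $\mu_\emptyset'(x)=\sum_{v\in V}\mu_v(x)$.
\end{lemma}

\begin{proof}
A matching with $r$ edges that leaves $j$ vertices uncovered contributes $(-1)^rx^j$ to
the matching polynomial. In $\h-(W\setminus u)$, the matchings that leave $u$ uncovered
contribute $x\mu_W(x)$. Every other matching covers $u$ by a unique edge $e\in E(W,u)$,
and those containing $e$ contribute $-\mu_{W\cup e}(x)$. This is~\eqref{eq:rec}.
Differentiating $x^j$ amounts to deleting one of the $j$ uncovered vertices in all
possible ways, which gives the second identity.
\end{proof}

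\section{A positive solution of the recurrence}\label{sec:positive}

Let $\theta$ be the largest real number that is a zero of at least one of the
polynomials $\mu_W$, $W\subseteq V$. It exists and is at least $1$, because
$\mu_{V\setminus e}(x)=x^k-1$ for $e\in E$. Put $c_W=\mu_W(\theta)$. Since $\mu_W$ is
monic and has no real zero beyond $\theta$, we have $c_W\ge0$. Thus all terms of
\begin{equation}\label{eq:c}
\theta\,c_W=c_{W\setminus u}+\sum_{e\in E(W,u)}c_{W\cup e}\qquad(u\in W)
\end{equation}
are nonnegative. In particular $c_{W\setminus u}\le\theta c_W$, and so
\begin{equation}\label{eq:mono}
c_U\le\theta^{|W\setminus U|}\,c_W\qquad(U\subseteq W).
\end{equation}

\begin{lemma}\label{lem:positive}
We have $c_\emptyset=0$, and $c_W>0$ for every nonempty $W\subseteq V$.
\end{lemma}

\begin{proof}
By the definition of $\theta$, some $c_W$ is zero. Take a largest such $W$; we must show
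that it is empty. Suppose not. As $c_V=1$, we have $W\ne V$, so some edge $e$ meets both
$W$ and $V\setminus W$. Pick $u\in e\cap W$ and put $U=(W\setminus e)\cup\{u\}$. Then
$c_U=0$ by~\eqref{eq:mono}. Since $e\in E(U,u)$, equation~\eqref{eq:c} for $U$ forces
$c_{U\cup e}=0$. But $U\cup e=W\cup e$ is larger than $W$, a contradiction.
\end{proof}

\section{The zeros of the matching polynomial}\label{sec:zeros}

\subsection{The cyclic index}

This can be read off from the exponents.

\begin{theorem}\label{thm:cyclic}
The cyclic index of $\mu(\h,x)$ is $k$.
\end{theorem}

\begin{proof}
A polynomial is $\ell$-symmetric exactly when the exponents occurring in it are all
congruent modulo $\ell$. In $\mu(\h,x)=x^n-|E|x^{n-k}+\cdots$ they are all congruent
modulo $k$, and both $n$ and $n-k$ occur.
\end{proof}

\subsection{The largest zero}

We first identify $\lambda(\h)$ and then bound it.

\begin{theorem}\label{thm:simple}
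The number $\theta$ is a simple zero of $\mu(\h,x)$, and $\lambda(\h)=\theta$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:identities} and~\ref{lem:positive}, $\mu_\emptyset(\theta)=0$ and
$\mu_\emptyset'(\theta)=\sum_vc_v>0$, so $\theta$ is a simple zero.

Let $z$ be any complex zero of $\mu(\h,x)$. Choose a nonempty $W$ for which
$M=|\mu_W(z)|/c_W$ is largest; comparison with $V$ gives $M\ge1$. Then
$|\mu_U(z)|\le Mc_U$ for all $U\subseteq V$, including $U=\emptyset$, where both sides
vanish. For $u\in W$, equations~\eqref{eq:rec} and~\eqref{eq:c} give
$$|z|\,Mc_W=|z\,\mu_W(z)|\le M\Big(c_{W\setminus u}+\sum_{e\in E(W,u)}c_{W\cup e}\Big)
=\theta\,Mc_W.$$
Hence $|z|\le\theta$.
\end{proof}

\begin{corollary}\label{cor:lower}
We have $\lambda(\h)\ge\Delta^{1/k}$.
\end{corollary}

\begin{proof}
Let $u$ have degree $\Delta$. By~\eqref{eq:c} with $W=\{u\}$ and by~\eqref{eq:mono},
$$\theta\,c_u=\sum_{e\ni u}c_e\ge\Delta\,\theta^{1-k}c_u .$$
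Since $c_u>0$, we get $\theta^k\ge\Delta$.
\end{proof}

The upper bound uses only the recurrence~\eqref{eq:rec}.

\begin{theorem}\label{thm:upper}
Let $a=\big((k-1)(\Delta-1)\big)^{1/k}$. Every zero $z$ of $\mu(\h,x)$ satisfies
$$|z|<a+(\Delta-1)a^{1-k}=\frac{k}{k-1}\,a.$$
\end{theorem}

\begin{proof}
Call a nonempty set of vertices \emph{linked} if it can be listed so that each vertex
after the first is adjacent in $\h$ to an earlier one. Since $\h$ is connected, $V$ is
linked. Put $b_U=a^{|U|}|\mu_U(z)|$. Choose a linked set $W$ with $b_W$ maximum and,
subject to this, with $|W|$ maximum. Then $b_W\ge b_V>0$. Let $u$ be the last vertex in
such a listing of $W$. Multiplying~\eqref{eq:rec} by $a^{|W|}$ gives
$$|z|\,b_W\le a\,b_{W\setminus u}+a^{1-k}\sum_{e\in E(W,u)}b_{W\cup e}.$$
Each set $W\cup e$ here is linked and larger than $W$, so $b_{W\cup e}<b_W$.

If $|W|\ge2$, then $W\setminus u$ is linked, so $b_{W\setminus u}\le b_W$. Also, some
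edge through $u$ contains a second vertex of $W$, so the sum has at most $\Delta-1$
terms. It is thus less than $(\Delta-1)b_W$, even if it is empty, because $\Delta\ge2$.
Hence $|z|<a+(\Delta-1)a^{1-k}$.

If $|W|=1$, then $b_{W\setminus u}=|\mu(\h,z)|=0$ and the sum has at most $\Delta$
terms. Hence $|z|<\Delta a^{1-k}\le a+(\Delta-1)a^{1-k}$, as $a\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cyclic index is given by Theorem~\ref{thm:cyclic}, the simple zero by
Theorem~\ref{thm:simple}, and the two sides of~\eqref{eq:main} by
Corollary~\ref{cor:lower} and Theorem~\ref{thm:upper}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Two supplementary statements in~\cite{WWF}, which are not part of
Theorem~\ref{thm:main}, follow by examining when the inequalities above are tight.

\begin{remark}
\emph{The zeros of modulus $\lambda(\h)$ are exactly the numbers $\zeta\lambda(\h)$ with
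$\zeta^k=1$.} These are zeros by $k$-symmetry. Conversely, let $z=\zeta\theta$ be a zero
with $|\zeta|=1$, and put $h_W=\mu_W(z)/c_W$ for $W\neq\emptyset$. By~\eqref{eq:rec}
and~\eqref{eq:c}, for $u\in W$ the number $\zeta h_W$ is an average, with positive
weights, of $h_{W\setminus u}$ (omitted if $|W|=1$) and the $h_{W\cup e}$ with
$e\in E(W,u)$. If $|h_W|$ is maximum, all these numbers therefore equal $\zeta h_W$.
Removing vertices one at a time, we find that the maximum is attained at a single vertex
$u$. For an edge $e\ni u$ we then have $h_e=\zeta h_u$, and removing the other $k-1$
vertices of $e$ gives $h_u=\zeta^{k-1}h_e$. As $h_u\ne0$, it follows that $\zeta^k=1$.
\end{remark}

\begin{remark}
\emph{The equality $\lambda(\h)=\Delta^{1/k}$ holds exactly when some vertex lies in
every edge.} If there is such a vertex, then $\mu(\h,x)=x^{n-k}(x^k-\Delta)$. Otherwise,
let $u$ have degree $\Delta$. By connectedness, some edge $e'$ avoiding $u$ shares a
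vertex $v$ with some edge $e\ni u$. Then $e'\in E(\{u,v\},v)$, so \eqref{eq:c},
Lemma~\ref{lem:positive} and~\eqref{eq:mono} give
$c_u<\theta c_{\{u,v\}}\le\theta^{k-1}c_e$. The inequality in the proof of
Corollary~\ref{cor:lower} is therefore strict.
\end{remark}

\end{document}
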